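\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\In}{\mathrm{in}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\cN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}

\title[Hyperplane restriction and Furstenberg schemes]{Hyperplane restriction over finite fields and Furstenberg schemes of least length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
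A zero-dimensional subscheme of $\mathbb A^n_{\mathbb F_q}$ is $(k,m)$-Furstenberg if, in every rational direction, some $k$-plane meets it in a scheme of length at least $m$. Ellenberg and Erman proved that for $m\leq q^k$ such a scheme has length at least $C_{n,k}\,m^{n/k}$. We show that the optimal constant is $C_{n,k}=(k!)^{n/k}/n!$, for all $n$ and $k$. More precisely, for $m=\binom{d+k}{k}$ and $d\leq k(q-1)$ the least length is $\binom{d+n}{n}$, and the fat point is the only homogeneous scheme that attains it. The main tool is a counterpart of Green's hyperplane restriction theorem in which the general hyperplane is replaced by the average over the rational ones. We find its best constant for every degree, number of variables and finite field, by combining the initial terms of $\GL_n(\mathbb F_q)$-stable spaces of forms with a cycle lemma. Our results sharpen those of Ellenberg and Erman (2016) and of Dhar, Dvir and Lund (2024).
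\end{abstract}

\maketitle

\section*{Introduction}

Let $\Phi_q(n,k,m)$ denote the least length of a $(k,m)$-Furstenberg scheme in $\mathbb A^n_{\mathbb F_q}$, that is, of a zero-dimensional subscheme $Z$ such that every $k$-dimensional subspace of $\mathbb F_q^n$ has a translate meeting $Z$ in a scheme of length at least $m$. The study of this number goes back to the finite field Kakeya problem of T.~Wolff \cite{Wo}, whose solution by Z.~Dvir \cite{Dv} gives $\Phi_q(n,1,m)\geq m^n/n!$ for $m\leq q$. Furstenberg schemes were introduced by J.~Ellenberg and D.~Erman, who proved in \cite[Theorem 1.5]{EE} that
\begin{equation}\tag{$*$}\label{eq:EE}
\Phi_q(n,k,m)\geq C_{n,k}\,m^{n/k}\qquad\text{for all $q$ and all } m\leq q^k,
\end{equation}
where $C_{n,k}>0$ depends only on $n$ and $k$. Fat points show that the exponent $n/k$ is the right one.

For $k\geq 2$ the best value of the constant has remained unknown. M.~Dhar, Z.~Dvir and B.~Lund \cite{DDL1} observed that the original proof yields $C_{n,k}=n^{-O(n\ln(n/k))}$, and they raised this value to $\Omega(16^{-n\ln(n/k)})$, with $C_{n,n-1}=1/16$ for hyperplanes. They also showed that the order of magnitude $n\ln(n/k)$ of the exponent cannot be lowered. For sets of rational points other methods are available (see \cite{DDL2}, and \cite{BC} for Kakeya sets), but the bounds they give fail for schemes in general.

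In this paper we determine the optimal constant in \eqref{eq:EE}. It is
\[
C_{n,k}=\frac{(k!)^{n/k}}{n!},
\]
and it is valid in the larger range $m\leq\binom{kq}{k}$ (Theorem \ref{th:constant}). This number is at least $e^{-n\ln(n/k)}$, and for hyperplanes it exceeds $1/e$. We deduce it from the exact formula
\[
\Phi_q\Bigl(n,k,\tbinom{d+k}{k}\Bigr)=\binom{d+n}{n}\qquad\text{for } 0\leq d\leq k(q-1)
\]
(Theorem \ref{th:fat}). The lower bound $\binom{d+n}{n}$ was known under the stronger hypothesis that all directions, over all extensions of the ground field, contain a rich $k$-plane \cite[Proposition 5.1]{EE}.

The gap between these two hypotheses is the whole difficulty. Over an infinite field, M.~Green's hyperplane restriction theorem \cite{Gr} implies that a standard graded algebra $A$ with $n$ generators satisfies $\dim (A/\ell A)_j\leq\frac{n-1}{j+n-1}\dim A_j$ for a general linear form $\ell$. G.~Caviglia \cite{Ca} showed that the linear forms violating Green's bound lie in finitely many proper subspaces, but this says nothing about a finite field, where no rational form needs to be general. In \cite{EE,DDL1} the rational hyperplanes are compared with the general one through the vanishing order of suitable minors, and this comparison loses a constant factor. We never use general hyperplanes, and we work with the finite group $\GL_n(\mathbb F_q)$ instead.

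After fixing the notation in Section \ref{sec:general}, we show in Section \ref{sec:stable} that a linear bound for the average restriction of a space of forms needs to be checked only on the spaces that are stable under this group (Proposition \ref{prop:reduction}). The initial terms of such a space are not Borel-fixed in general. Nevertheless, they behave well when two consecutive exponents are added together, provided that the second one is smaller than $q$ (Proposition \ref{prop:merge}).

In Section \ref{sec:cycle}, we prove that these restricted operations suffice to spread the terms in $n$ variables evenly over the terms in $n-1$ variables, up to degree $(n-1)(q-1)$ (Propositions \ref{prop:weights} and \ref{prop:admissible}). The weights that do this come from a cycle lemma.

In Section \ref{sec:restriction}, we obtain the restriction theorem: the average of $\dim(A/\ell A)_j$ over the non-zero rational linear forms $\ell$ is at most
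\[
\max\left\{\frac{n-1}{j+n-1},\ \frac{q^{n-1}-1}{q^n-1}\right\}\cdot\dim A_j,
\]
and the factor is the best possible for all $n$, $j$ and $q$ (Theorem \ref{th:restriction}).

Section \ref{sec:applications} contains the applications. Besides the results stated above, we find the growth rate of $\Phi_q(n,k,m)$ as $m\to\infty$, together with infinitely many further exact values for hyperplanes (Theorem \ref{th:large}). We also improve the bound of \cite{DDL1} for sets that are rich with respect to varieties of higher degree (Corollary \ref{cor:hyper}).


\section{Generalities}\label{sec:general}

Throughout, $K=\mathbb F_q$ and all dimensions are taken over $K$. We write $S^{(n)}:=K[x_1,\dots,x_n]$, or simply $S$ when $n$ is understood, $S_j$ for the space of forms of degree $j$, and $\mm:=(x_1,\dots,x_n)$. The group $\GL_n(K)$ acts on $S$ by linear changes of variables. We set
\[
\pi_n:=1+q+\dots+q^{n-1},\qquad E(n,j):=\{u\in\mathbb N^n : u_1+\dots+u_n=j\},
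\]
so that the terms of degree $j$ are the $x^u$ with $u\in E(n,j)$. For a real number $y$, we let $y_+:=\max\{y,0\}$.

The only term order we use is degrevlex with $x_1\prec\dots\prec x_n$. Thus, for distinct $u,v\in E(n,j)$,
\begin{equation}\label{eq:order}
x^v\prec x^u\iff v_i>u_i\ \text{ at the first index $i$ such that } v_i\neq u_i .
\end{equation}
The largest term of a non-zero form $f$ is denoted by $\In(f)$. For a vector subspace $W\subseteq S_j$ we put
\[
c(W):=\dim S_j/W,\qquad
\cN(W):=\{u\in E(n,j): x^u\neq\In(f)\text{ for all } f\in W\setminus\{0\}\}.
\]
Gaussian elimination gives $|\cN(W)|=c(W)$.

If $V\subseteq K^n$ is a linear subspace, $I_V$ is the ideal generated by the linear forms vanishing on $V$. We define
\[
c_V(W):=\dim S_j/\bigl(W+(I_V)_j\bigr),
\]
and we denote by $c_k(W)$ the average of $c_V(W)$ over all the $k$-dimensional subspaces $V$ of $K^n$. In particular $c_n(W)=c(W)$.

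\begin{definition}
Let $1\leq k<n$ and let $Z=\Spec(S/I)$ be a zero-dimensional subscheme of $\mathbb A^n_K$, of length $|Z|:=\dim S/I$. For a $k$-dimensional subspace $V\subseteq K^n$, let
\[
m_V(Z):=\max_{a\in K^n}|Z\cap(a+V)|,
\]
where the intersection is scheme-theoretic. Then $Z$ is \emph{$(k,m)$-Furstenberg} if $m_V(Z)\geq m$ for every $V$. We denote by $m_k(Z)$ the average of the numbers $m_V(Z)$.
\end{definition}

Our lower bounds will only use the weaker condition $m_k(Z)\geq m$.

For an ideal $I\subseteq S$, let $I^*$ be the homogeneous ideal whose component $I^*_j$ consists of the degree $j$ parts of the polynomials in $I$ of degree at most $j$. The next lemma is the degeneration by dilation used in \cite[Lemma 4.1]{EE} and \cite[Section 2]{DDL1}.

\begin{lemma}\label{lem:dilation}
Let $Z=\Spec(S/I)$ be zero-dimensional. Then $\dim S/I^*=|Z|$, and $\dim S/(I+\mathfrak b)\leq\dim S/(I^*+\mathfrak b^*)$ for every ideal $\mathfrak b$. In particular,
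\begin{equation}\label{eq:dilation}
|Z|=\sum_{j\geq0}c(I^*_j),\qquad m_k(Z)\leq\sum_{j\geq0}c_k(I^*_j).
\end{equation}
\end{lemma}

\begin{proof}
The ring $S/I^*$ is the graded ring associated with the filtration of $S/I$ by degree, so the two rings have the same dimension. The same holds for $I+\mathfrak b$, and $(I+\mathfrak b)^*\supseteq I^*+\mathfrak b^*$. For \eqref{eq:dilation}, note that $\mathfrak b^*\supseteq I_V$ when $\mathfrak b$ is the ideal of the $k$-plane $a+V$.
\end{proof}

The following two examples provide all the extremal cases in this paper.

\begin{example}\label{ex:fat}
The fat point $\Spec(S/\mm^{d+1})$ has length $\binom{d+n}{n}$ and meets every $k$-plane through the origin in a scheme of length $\binom{d+k}{k}$.
\end{example}

\begin{example}\label{ex:points}
Let $P\subset S$ be the homogeneous ideal of the $\pi_n$ rational points of $\mathbb P^{n-1}_K$, and let $j>(n-1)(q-1)$. The form
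\[
x_1^{\,j-(n-1)(q-1)}\prod_{i=2}^n\bigl(x_1^{q-1}-x_i^{q-1}\bigr)
\]
vanishes at every rational point except $[1:0:\dots:0]$. Since $\GL_n(K)$ is transitive on the rational points, evaluation at fixed representatives identifies $S_j/P_j$ with $K^{\pi_n}$. If $\dim V=k$, the forms in $I_V$ vanish at $\pi_k$ of these points. Hence
\[
c(P_j)=\pi_n,\qquad c_V(P_j)\geq\pi_k .
\]
\end{example}


\section{Initial terms of $\GL_n(K)$-stable spaces}\label{sec:stable}

In this section $n\geq2$, and a subspace $W\subseteq S_j$ is called \emph{stable} if $g(W)=W$ for every $g\in\GL_n(K)$. We first explain why stable subspaces are the only ones that matter for us. The argument is the one that produces the Harder--Narasimhan filtration \cite{HN}.

\begin{proposition}\label{prop:reduction}
For every real number $t$, the function
\[
\delta(W):=c_{n-1}(W)-t\,c(W)
\]
on the set of subspaces of $S_j$ attains its maximum at a stable subspace.
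\end{proposition}

\begin{proof}
Let $W_1,W_2\subseteq S_j$, let $H$ be a hyperplane of $K^n$, and put $T:=(I_H)_j$. The sum of $W_1+T$ and $W_2+T$ is $W_1+W_2+T$, and their intersection contains $(W_1\cap W_2)+T$. Therefore
\[
c_H(W_1+W_2)+c_H(W_1\cap W_2)\geq c_H(W_1)+c_H(W_2).
\]
For $c$ in place of $c_H$ this relation is an equality. Averaging over $H$, we get
\[
\delta(W_1+W_2)+\delta(W_1\cap W_2)\geq\delta(W_1)+\delta(W_2).
\]
Thus, if $W_1$ and $W_2$ maximize $\delta$, so does $W_1+W_2$. As $S_j$ is finite, the sum of all the maximizing subspaces is itself maximizing. It is stable because $\delta$ is invariant under $\GL_n(K)$.
\end{proof}

A stable space has a well-defined restriction to $n-1$ variables.

\begin{lemma}\label{lem:restricted}
Let $W\subseteq S^{(n)}_j$ be stable.
\begin{enumerate}[(i)]
\item\label{restricted_i} All the surjective graded $K$-algebra homomorphisms $\sigma\colon S^{(n)}\to S^{(n-1)}$ map $W$ onto the same subspace $W'\subseteq S^{(n-1)}_j$.
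\item\label{restricted_ii} $W'$ is stable under $\GL_{n-1}(K)$, and $c_{n-1}(W)=c(W')$.
\item\label{restricted_iii} $\cN(W')=\{v\in E(n-1,j):(0,v)\in\cN(W)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{restricted_i} Two such homomorphisms differ by composition with an element of $\GL_n(K)$.

\eqref{restricted_ii} If $h\in\GL_{n-1}(K)$, then $h\circ\sigma$ is again surjective, so $h(W')=W'$. For every hyperplane $H$ we can choose $\sigma$ with kernel $I_H$, and this gives $c_H(W)=c(W')$.

\eqref{restricted_iii} Take $\sigma(x_1)=0$ and $\sigma(x_{i+1})=x_i$ for $i\geq1$. By \eqref{eq:order}, a non-zero form $f$ satisfies $\sigma(f)\neq0$ exactly when $x_1$ does not divide $\In(f)$, and in that case $\In(\sigma(f))=\sigma(\In(f))$.
\end{proof}

Other choices of $\sigma$ give further relations between $\cN(W)$ and $\cN(W')$, which we describe by the following notions.

\begin{definition}\label{def:admissible}
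Let $r\geq1$. For $1\leq p\leq r$, the \emph{$p$-th merging map} $\mu_p\colon E(r+1,j)\to E(r,j)$ is
\[
\mu_p(u):=(u_1,\dots,u_{p-1},\,u_p+u_{p+1},\,u_{p+2},\dots,u_{r+1}).
\]
A pair $(A,B)$ with $A\subseteq E(r+1,j)$ and $B\subseteq E(r,j)$ is \emph{admissible} if, for all $u\in E(r+1,j)$ and all $p$,
\[
\mu_p(u)\in B\ \text{ and }\ u_{p+1}\leq q-1\quad\Longrightarrow\quad u\in A .
\]
\end{definition}

\begin{proposition}\label{prop:merge}
If $W\subseteq S^{(n)}_j$ is stable, the pair $(\cN(W),\cN(W'))$ is admissible.
\end{proposition}

\begin{proof}
Let $f=\sum_v f_v\,x^v$ be a form in $W$ with $\In(f)=x^u$, and let $p$ be such that $u_{p+1}\leq q-1$. We have to find a form in $W'$ whose initial term is $x^{\mu_p(u)}$.

For $\alpha\in K$, define a surjection $\sigma_\alpha\colon S^{(n)}\to S^{(n-1)}$ by
\[
x_i\mapsto x_i\ \ (i\leq p),\qquad x_{p+1}\mapsto\alpha x_p,\qquad x_i\mapsto x_{i-1}\ \ (i\geq p+2).
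\]
Then $\sigma_\alpha(x^v)=\alpha^{v_{p+1}}x^{\mu_p(v)}$, where $0^0=1$. Set $[0]:=0$ and, for $b\geq1$, let $[b]$ be the element of $\{1,\dots,q-1\}$ congruent to $b$ modulo $q-1$. We have $\alpha^b=\alpha^{[b]}$ for all $\alpha\in K$. Moreover $[b]\leq b$, with equality when $b\leq q-1$. Hence
\[
\sigma_\alpha(f)=\sum_{a=0}^{q-1}\alpha^a g_a,\qquad\text{where}\quad g_a:=\sum_{v\,:\,[v_{p+1}]=a}f_v\,x^{\mu_p(v)}.
\]
Every $\sigma_\alpha(f)$ lies in $W'$ by Lemma \ref{lem:restricted}\eqref{restricted_i}, and the $q\times q$ Vandermonde matrix $(\alpha^a)$ is invertible. So every $g_a$ lies in $W'$.

Take $a=u_{p+1}$. The vector $u$ contributes to $g_a$. Let $v\neq u$ be another vector that contributes, that is, with $f_v\neq0$ and $[v_{p+1}]=u_{p+1}$. Then
\begin{equation}\label{eq:atleast}
v_{p+1}\geq u_{p+1}.
\end{equation}
Let $i$ be the first index at which $v$ and $u$ differ, so that $v_i>u_i$ by \eqref{eq:order}. If $i<p$, the vectors $\mu_p(v)$ and $\mu_p(u)$ first differ at position $i$, and if $i>p+1$ they first differ at position $i-1$. In both cases the entries at that position are $v_i>u_i$. If $i\in\{p,p+1\}$, the two vectors agree before position $p$, and $v_p+v_{p+1}>u_p+u_{p+1}$, where for $i=p$ we use \eqref{eq:atleast}. In every case $x^{\mu_p(v)}\prec x^{\mu_p(u)}$. Therefore $g_a\neq0$ and $\In(g_a)=x^{\mu_p(u)}$.
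\end{proof}

The use of order-preserving maps to compare initial terms in different dimensions is akin to the Gr\"obner methods of S.~Sam and A.~Snowden for representations of categories \cite{SS}, although we need none of their results. The next example shows that the condition $u_{p+1}\leq q-1$ cannot be removed.

\begin{example}
Let $n=2$ and $W=\langle x_1x_2^q-x_1^qx_2\rangle\subset S_{q+1}$. The generator is, up to a scalar, the product of the equations of all the rational lines, so $W$ is stable and $W'=0$. Its initial term is $x_1x_2^q$, which does not span a Borel-fixed space. We have $\mu_1(1,q)=(q+1)\in\cN(W')$, whereas $(1,q)\notin\cN(W)$.
\end{example}


\section{Merging maps and the cycle lemma}\label{sec:cycle}

In this section we bound $|A|$ from below in terms of $|B|$, for an admissible pair $(A,B)$. If all mergings were allowed, it would be enough to count the pairs $(u,p)$ with $\mu_p(u)\in B$ in two ways, since there are $j+r$ of them over each element of $B$. We will run the same count with weights that vanish whenever $u_{p+1}$ is large.

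Let $z=(z_i)_{i\in\mathbb Z}$ be a sequence of real numbers, given together with a period $r\geq1$. We call $z_1+\dots+z_r$ its \emph{total}, and we set
\[
M_p(z):=\max_{0\leq s\leq r-1}\,(z_p+z_{p+1}+\dots+z_{p+s-1}),
\]
where the sum for $s=0$ is zero. The following is a real-valued form of the cycle lemma of A.~Dvoretzky and Th.~Motzkin \cite{DM}, of the kind used in the ballot theorems of L.~Tak\'acs \cite{Ta}.

\begin{lemma}\label{lem:cycle}
If $z$ has period $r$ and total $T>0$, then $\sum_{p=1}^r\bigl(T-M_p(z)\bigr)_+=T$.
\end{lemma}

\begin{proof}
Choose $F\colon\mathbb Z\to\mathbb R$ with $F(i+1)-F(i)=z_i$ for all $i$. Then $F(i+r)=F(i)+T$. Since $T>0$, the maximum $G(i):=\max_{l\leq i}F(l)$ exists and is attained at one of the $r$ indices $i-r+1,\dots,i$. Moreover $G(i+r)=G(i)+T$. In particular $M_p(z)=G(p+r-1)-F(p)$, so that
\[
\bigl(T-M_p(z)\bigr)_+=\bigl(F(p+r)-G(p+r-1)\bigr)_+=G(p+r)-G(p+r-1).
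\]
The sum of these differences for $1\leq p\leq r$ is $G(2r)-G(r)=T$.
\end{proof}

To a vector $u\in E(r+1,j)$ we attach the sequence $\gamma(u)$ of period $r$ defined by
\[
\bigl(\gamma(u)_1,\dots,\gamma(u)_r\bigr):=(u_2,\dots,u_r,\ u_{r+1}+1+u_1).
\]
Its total is $j+1$. One can picture $u$ as a row of $j$ stars and $r$ bars, closed into a circle by one additional star. Then $\gamma(u)_p$ is the number of stars between the $p$-th bar and the next one, and $\mu_p$ erases the $p$-th bar.

\begin{definition}
Let $\tau:=j/r$. For $u\in E(r+1,j)$ and $1\leq p\leq r$, the \emph{weight} of $(u,p)$ is
\[
\lambda(u,p):=\bigl(1-M_p(\gamma(u)-\tau)\bigr)_+,
\]
where $\gamma(u)-\tau$ is obtained by subtracting $\tau$ from every entry of $\gamma(u)$.
\end{definition}

\begin{proposition}\label{prop:weights}
Let $r\geq1$, $j\geq0$ and $\tau=j/r$.
\begin{enumerate}[(i)]
\item\label{weights_i} If $\lambda(u,p)>0$, then $u_{p+1}<\tau+1$.
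\item\label{weights_ii} For every $u\in E(r+1,j)$, we have $\sum_{p=1}^r\lambda(u,p)=1$.
\item\label{weights_iii} For every $v\in E(r,j)$, we have $\sum_{(u,p)\,:\,\mu_p(u)=v}\lambda(u,p)=\tau+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $r=1$, then $\tau=j$ and every weight is $1$, so the three statements are clear. Assume $r\geq2$.

\eqref{weights_i} Taking $s=1$ in the definition of $M_p$, we get $u_{p+1}-\tau\leq\gamma(u)_p-\tau\leq M_p(\gamma(u)-\tau)<1$.

\eqref{weights_ii} The sequence $\gamma(u)-\tau$ has total $j+1-r\tau=1$, and Lemma \ref{lem:cycle} applies.

\eqref{weights_iii} Let $h:=\gamma(v)$. This sequence has period $r-1$, with $h_i=v_{i+1}$ for $1\leq i\leq r-2$ and $h_0=h_{r-1}=v_r+1+v_1$. The total of $h-\tau$ is $j+1-(r-1)\tau=\tau+1$.

The pairs $(u,p)$ with $\mu_p(u)=v$ are given by
\[
u=(v_1,\dots,v_{p-1},\,v_p-a,\,a,\,v_{p+1},\dots,v_r),\qquad 1\leq p\leq r,\quad 0\leq a\leq v_p .
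\]
To such a pair we associate $(l,b):=(p,a)$ if $p<r$, and $(l,b):=(1,\,v_1+1+a)$ if $p=r$. This is a bijection onto the set
\[
\{(l,b): 1\leq l\leq r-1,\ \ 0\leq b\leq h_{l-1}\}.
\]
By the definition of $\gamma$, in all cases the $r$ entries of $\gamma(u)$ starting from the $p$-th one are
\[
b,\ h_l,\ h_{l+1},\ \dots,\ h_{l+r-3},\ h_{l-1}-b,
\]
where the $r-2$ middle entries are absent if $r=2$. The last entry plays no role in $M_p$, so
\[
M_p(\gamma(u)-\tau)=\max\{0,\ b-\tau+M_l(h-\tau)\}.
\]
Setting $y_l:=\tau+1-M_l(h-\tau)$, we obtain
\[
\lambda(u,p)=\min\{1,\,(y_l-b)_+\}.
\]
The choice $s=r-2$ in the definition of $M_l$ gives $M_l(h-\tau)\geq(\tau+1)-(h_{l-1}-\tau)$, whence $y_l\leq h_{l-1}$. Thus $\min\{1,(y_l-b)_+\}=0$ for $b>h_{l-1}$, and
\[
\sum_{(u,p)\,:\,\mu_p(u)=v}\lambda(u,p)=\sum_{l=1}^{r-1}\ \sum_{b\geq0}\min\{1,(y_l-b)_+\}=\sum_{l=1}^{r-1}(y_l)_+ .
\]
The last sum is $\tau+1$, by Lemma \ref{lem:cycle} applied to $h-\tau$.
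\end{proof}

\begin{example}
Let $r=j=2$, so that $\tau=1$. We find $\lambda(u,1)=1$ if $u_2\leq1$ and $\lambda(u,2)=1$ if $u_2=2$, and all the other weights are zero. The six vectors of $E(3,2)$ are therefore merged as follows:
\begin{gather*}
(2,0,0),\,(1,1,0)\mapsto(2,0),\qquad(1,0,1),\,(0,1,1)\mapsto(1,1),\\
(0,0,2),\,(0,2,0)\mapsto(0,2).
\end{gather*}
Each of these mergings has $u_{p+1}\leq1$, so it is allowed even for $q=2$.
\end{example}

\begin{proposition}\label{prop:admissible}
If $A\subseteq E(r+1,j)$ and $B\subseteq E(r,j)$ form an admissible pair, then
\[
|A|\geq\min\left\{\frac{j+r}{r},\ q\right\}\cdot|B| .
\]
\end{proposition}

\begin{proof}
Suppose first that $j\leq r(q-1)$, so that $\tau+1\leq q$. If $\lambda(u,p)>0$, then $u_{p+1}\leq q-1$ by Proposition \ref{prop:weights}\eqref{weights_i}. If in addition $\mu_p(u)\in B$, then $u\in A$. The other two items of that proposition now give
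\[
\frac{j+r}{r}\,|B|=\sum_{(u,p)\,:\,\mu_p(u)\in B}\lambda(u,p)\leq\sum_{u\in A}\sum_{p=1}^r\lambda(u,p)=|A| .
\]

For $j>r(q-1)$ we argue by induction on $j$, for all $r$ at once. For $1\leq i\leq r$, consider the vectors $u\in A$ whose first non-zero entry is the $i$-th one, and let $A^i\subseteq E(r-i+2,j-1)$ be the set of the corresponding vectors $(u_i-1,u_{i+1},\dots,u_{r+1})$. Define $B^i\subseteq E(r-i+1,j-1)$ from $B$ in the same way. The $p$-th merging of a shortened vector corresponds to the $(p+i-1)$-th merging of the original one, and the entry that has to be at most $q-1$ is the same for both. Hence $(A^i,B^i)$ is admissible. Since $j-1\geq(r-i+1)(q-1)$, we have $|A^i|\geq q|B^i|$ by induction. We conclude because $|A|\geq\sum_i|A^i|$ and $|B|=\sum_i|B^i|$.
\end{proof}


\section{Hyperplane restriction over a finite field}\label{sec:restriction}

We now combine the results of the last two sections. For $n\geq2$ and $j\geq0$, let
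\begin{equation}\label{eq:rho}
\rho(n,j):=\max\left\{\frac{n-1}{j+n-1},\ \frac{\pi_{n-1}}{\pi_n}\right\}=
\begin{cases}
\dfrac{n-1}{j+n-1}&\text{if } j\leq(n-1)(q-1),\\[3mm]
\dfrac{\pi_{n-1}}{\pi_n}&\text{if } j>(n-1)(q-1).
\end{cases}
\end{equation}
The second equality holds because $\pi_n/\pi_{n-1}=q+1/\pi_{n-1}$ is larger than $q$ and at most $q+1/(n-1)$.

\begin{theorem}\label{th:restriction}
For every subspace $W\subseteq S^{(n)}_j$,
\[
c_{n-1}(W)\leq\rho(n,j)\,c(W).
\]
For all $n\geq2$, $j\geq0$ and $q$, the constant $\rho(n,j)$ cannot be replaced by a smaller one.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:reduction} with $t=\rho(n,j)$, we may assume that $W$ is stable. By Lemma \ref{lem:restricted}\eqref{restricted_ii}, we then have to show that $|\cN(W')|\leq\rho(n,j)\,|\cN(W)|$. For $j\leq(n-1)(q-1)$ this follows from Propositions \ref{prop:merge} and \ref{prop:admissible}, with $r=n-1$.

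Let $j>(n-1)(q-1)$. Define stable subspaces $W_i\subseteq S^{(i)}_j$ by $W_n:=W$ and $W_{i-1}:=(W_i)'$ for $2\leq i\leq n$. Write $\varepsilon$ for the vector $(1,0,\dots,0)$ of the appropriate length, and put
\[
A_i:=\{u\in E(i,j-1): u+\varepsilon\in\cN(W_i)\},\qquad 1\leq i\leq n .
\]
We have $|\cN(W_1)|=|A_1|$ because $j\geq1$, and Lemma \ref{lem:restricted}\eqref{restricted_iii} gives $|\cN(W_i)|=|\cN(W_{i-1})|+|A_i|$ for $i\geq2$.

Adding $\varepsilon$ commutes with every $\mu_p$ and does not change the entry $u_{p+1}$. So, by Proposition \ref{prop:merge}, the pair $(A_i,A_{i-1})$ is admissible for $2\leq i\leq n$. As $j-1\geq(i-1)(q-1)$, Proposition \ref{prop:admissible} yields $|A_i|\geq q|A_{i-1}|$. It follows that
\[
|\cN(W')|=\sum_{i=1}^{n-1}|A_i|\leq\sum_{i=1}^{n-1}q^{\,i-n}|A_n|=\frac{\pi_{n-1}}{q^{n-1}}\,|A_n|,
\]
and therefore
\[
|\cN(W)|=|\cN(W')|+|A_n|\geq\Bigl(1+\frac{q^{n-1}}{\pi_{n-1}}\Bigr)|\cN(W')|=\frac{\pi_n}{\pi_{n-1}}\,|\cN(W')| .
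\]

Finally, equality holds for $W=0$ when $j\leq(n-1)(q-1)$. When $j>(n-1)(q-1)$, it holds for the space $W=P_j$ of Example \ref{ex:points}.
\end{proof}

To pass from hyperplanes to subspaces of any dimension $k$ with $1\leq k<n$, we set
\[
\kappa_j:=\prod_{i=k+1}^n\rho(i,j).
\]

\begin{corollary}\label{cor:kplanes}
For every subspace $W\subseteq S_j$ we have $c_k(W)\leq\kappa_j\,c(W)$. The sequence $(\kappa_j)_{j\geq0}$ is non-increasing, and:
\begin{enumerate}[(i)]
\item\label{kplanes_i} if $j\leq k(q-1)$, then $\kappa_j=\binom{j+k-1}{k-1}\big/\binom{j+n-1}{n-1}$ and $\kappa_{j+1}<\kappa_j$;
\item\label{kplanes_ii} if $j>(n-1)(q-1)$, then $\kappa_j=\pi_k/\pi_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $V\subseteq K^n$ have dimension $i\geq2$. Then $S/I_V$ is a polynomial ring in $i$ variables. Theorem \ref{th:restriction}, applied to the image of $W$ in this ring, says that the average of $c_H(W)$ over the hyperplanes $H$ of $V$ is at most $\rho(i,j)\,c_V(W)$. All the subspaces $H$ of dimension $i-1$ lie in the same number of subspaces $V$. Averaging over $V$, we thus get $c_{i-1}(W)\leq\rho(i,j)\,c_i(W)$. The first statement follows from these inequalities for $k<i\leq n$.

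The other statements are read from \eqref{eq:rho}. For the strict inequality in \eqref{kplanes_i}, note that $\rho(k+1,j)=k/(j+k)$ is larger than $k/(j+1+k)$ and, being at least $1/q$, it is also larger than $\pi_k/\pi_{k+1}$.
\end{proof}


\section{Applications}\label{sec:applications}

We fix $1\leq k<n$ and keep the notation $\kappa_j$. All our lower bounds come from the following inequality.

\begin{proposition}\label{prop:linear}
Let $Z=\Spec(S/I)$ be zero-dimensional, let $d\geq0$, and let $\kappa_{d+1}\leq t\leq\kappa_d$. Then
\begin{equation}\label{eq:linear}
m_k(Z)-t\,|Z|\leq\sum_{j=0}^d(\kappa_j-t)\dim S_j .
\end{equation}
If $\kappa_{d+1}<t<\kappa_d$ and equality holds, then $I^*=\mm^{d+1}$. If $d\leq k(q-1)$, inequality \eqref{eq:linear} is equivalent to
\begin{equation}\label{eq:linear2}
|Z|\geq\binom{d+n}{n}+\frac1t\left(m_k(Z)-\binom{d+k}{k}\right).
\end{equation}
\end{proposition}

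\begin{proof}
By \eqref{eq:dilation} and Corollary \ref{cor:kplanes},
\[
m_k(Z)-t\,|Z|\leq\sum_{j\geq0}(\kappa_j-t)\,c(I^*_j).
\]
The coefficient $\kappa_j-t$ is non-negative for $j\leq d$ and non-positive for $j>d$, while $0\leq c(I^*_j)\leq\dim S_j$. This proves \eqref{eq:linear}. If no coefficient is zero, equality forces $I^*_j=0$ for $j\leq d$ and $I^*_j=S_j$ for $j>d$. If $d\leq k(q-1)$, Corollary \ref{cor:kplanes}\eqref{kplanes_i} shows that the right-hand side of \eqref{eq:linear} is $\binom{d+k}{k}-t\binom{d+n}{n}$.
\end{proof}

\subsection{Furstenberg schemes of least length and the optimal constant}

We first show that fat points are extremal.

\begin{theorem}\label{th:fat}
Let $0\leq d\leq k(q-1)$, and let $Z=\Spec(S/I)$ be a zero-dimensional scheme with $m_k(Z)\geq\binom{d+k}{k}$. Then $|Z|\geq\binom{d+n}{n}$, and equality implies $I^*=\mm^{d+1}$. In particular,
\[
\Phi_q\Bigl(n,k,\tbinom{d+k}{k}\Bigr)=\binom{d+n}{n},
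\]
and $\mm^{d+1}$ is the only homogeneous ideal that attains this minimum.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:kplanes}\eqref{kplanes_i} we can choose $t$ with $\kappa_{d+1}<t<\kappa_d$. Then \eqref{eq:linear2} gives $|Z|\geq\binom{d+n}{n}$. If $|Z|=\binom{d+n}{n}$, then \eqref{eq:linear2} is an equality, and so $I^*=\mm^{d+1}$. The bound is attained by Example \ref{ex:fat}, and $I^*=I$ when $I$ is homogeneous.
\end{proof}

The largest value of $m$ covered by Theorem \ref{th:fat} is $\binom{kq}{k}$. This is at least $q^k$, which is the number of ways of choosing one element from each of $k$ disjoint sets of size $q$. So the next result covers the whole range of \eqref{eq:EE}.

\begin{theorem}\label{th:constant}
Let $m$ be a real number with $0<m\leq\binom{kq}{k}$. Every zero-dimensional scheme $Z\subset\mathbb A^n_K$ with $m_k(Z)\geq m$, and in particular every $(k,m)$-Furstenberg scheme, satisfies
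\[
|Z|\geq\frac{(k!)^{n/k}}{n!}\;m^{n/k}.
\]
Moreover, setting $\xi:=(k!\,m)^{1/k}$, we have
\begin{equation}\label{eq:twosided}
\frac{\xi^n}{n!}\leq\Phi_q(n,k,m)\leq\frac{(\xi+n)^n}{n!}.
\end{equation}
Consequently, $(k!)^{n/k}/n!$ is the largest constant $C_{n,k}$ for which \eqref{eq:EE} holds.
\end{theorem}

\begin{proof}
Let $d$ be the integer such that $\binom{d-1+k}{k}<m\leq\binom{d+k}{k}$. Then $0\leq d\leq k(q-1)$. By \eqref{eq:linear2} with $t=\kappa_d$, we have $|Z|\geq L(m)$, where
\[
L(y):=\binom{d+n}{n}+\frac1{\kappa_d}\left(y-\binom{d+k}{k}\right).
\]
By Corollary \ref{cor:kplanes}\eqref{kplanes_i} and Pascal's rule, $L\bigl(\binom{a+k}{k}\bigr)=\binom{a+n}{n}$ both for $a=d$ and for $a=d-1$.

Now consider the convex function $\psi(y):=(k!\,y)^{n/k}/n!$ for $y\geq0$. If $a\geq0$, the geometric mean of $a+1,\dots,a+k$ is at most that of $a+1,\dots,a+n$. This means that
\[
\psi\Bigl(\tbinom{a+k}{k}\Bigr)\leq\binom{a+n}{n}.
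\]
The same holds for $a=-1$, when both sides are zero. Thus $\psi\leq L$ at both ends of the interval $\bigl[\binom{d-1+k}{k},\binom{d+k}{k}\bigr]$. Since $\psi$ is convex and $L$ is affine, $\psi\leq L$ on the whole interval. Hence $|Z|\geq\psi(m)=\xi^n/n!$.

For the upper bound, $m>\binom{d-1+k}{k}\geq d^k/k!$ gives $d<\xi$. By Example \ref{ex:fat},
\[
\Phi_q(n,k,m)\leq\binom{d+n}{n}\leq\frac{(d+n)^n}{n!}\leq\frac{(\xi+n)^n}{n!}.
\]
Finally, take $m=q^k$ and let $q$ tend to infinity. By \eqref{eq:twosided}, the ratio $\Phi_q(n,k,m)/m^{n/k}$ tends to $(k!)^{n/k}/n!$, so no larger constant is possible.
\end{proof}

\begin{remark}\label{rem:size}
The numbers $w_i:=(i/(i+1))^i$, with $w_0=1$, decrease to $1/e$, and $w_0w_1\cdots w_{k-1}=k!/k^k$. So $(k!)^{1/k}/k$ decreases with $k$, which gives
\[
\frac{(k!)^{n/k}}{n!}\geq\Bigl(\frac kn\Bigr)^n=e^{-n\ln(n/k)}.
\]
For $n=k+1$ the optimal constant is $(k!)^{1/k}/(k+1)=(w_1\cdots w_k)^{1/k}$. It is larger than $1/e$ and tends to $1/e$ as $k$ grows. The corresponding constants in \cite{DDL1} are $\Omega(16^{-n\ln(n/k)})$ and $1/16$.
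\end{remark}

\begin{remark}
By \eqref{eq:twosided}, the function $\Phi_q(n,k,m)$ is known up to a factor $1+O_{n,k}(m^{-1/k})$ for all $m\leq\binom{kq}{k}$, uniformly in $q$. We do not determine its exact value for the integers $m$ that lie strictly between two consecutive numbers $\binom{d+k}{k}$.
\end{remark}

\subsection{Large values of $m$}

Some upper bound on $m$ is necessary in \eqref{eq:EE}, as was pointed out in \cite[Remark 1.6]{EE}. The second case of Theorem \ref{th:restriction} tells us what happens without it.

\begin{theorem}\label{th:large}
Let $q$, $n$ and $k$ be fixed.
\begin{enumerate}[(i)]
\item\label{large_i} As $m\to\infty$, we have $\Phi_q(n,k,m)=\dfrac{q^n-1}{q^k-1}\,m+O(1)$.
\item\label{large_ii} If $n=k+1$ and $m\geq\binom{kq}{k}$, then
\[
\Phi_q(n,k,m)\geq\binom{kq+1}{k+1}+\frac{q^{k+1}-1}{q^k-1}\left(m-\binom{kq}{k}\right),
\]
with equality whenever $m-\binom{kq}{k}$ is an integer multiple of $\pi_k$.
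\end{enumerate}
\end{theorem}

\begin{proof}
Let $d:=(n-1)(q-1)$ and $t:=\kappa_{d+1}$, which equals $\pi_k/\pi_n$ by Corollary \ref{cor:kplanes}\eqref{kplanes_ii}. The right-hand side of \eqref{eq:linear} does not depend on $Z$, and this gives the lower bound in \eqref{large_i}. If $n=k+1$, then $d=k(q-1)$, and \eqref{eq:linear2} gives the inequality in \eqref{large_ii}.

For an integer $s\geq0$, consider the homogeneous ideal $J:=(P\cap\mm^{d+1})+\mm^{d+s+1}$. We have $J_j=0$ for $j\leq d$, $J_j=P_j$ for $d<j\leq d+s$, and $J_j=S_j$ for $j>d+s$. By Example \ref{ex:points}, the scheme $\Spec(S/J)$ has length $\binom{d+n}{n}+s\pi_n$, and it meets every rational $k$-plane through the origin in a scheme of length at least $\binom{d+k}{k}+s\pi_k$. This proves the upper bound in \eqref{large_i} and the equality in \eqref{large_ii}.
\end{proof}

\subsection{Hyper-Furstenberg sets}

Following \cite[Section 1]{DDL1}, a set $X\subseteq K^n$ is \emph{$(k,m,D)$-hyper-Furstenberg} if the following holds for every $k$-dimensional subspace $V$. There are a basis $\ell_1,\dots,\ell_{n-k}$ of $(I_V)_1$, positive integers $d_1,\dots,d_{n-k}$ with product at most $D$, and polynomials $g_i$ of degree less than $d_i$, such that the polynomials $\ell_i^{d_i}+g_i$ have at least $m$ common zeros in $X$. In \cite{DDL1} the next inequality is proved with the constant $\Omega(16^{-n\ln(n/k)})$.

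\begin{corollary}\label{cor:hyper}
If $m>0$ and $X\subseteq K^n$ is $(k,m,D)$-hyper-Furstenberg, then
\[
|X|\geq\frac{(k!)^{n/k}}{n!}\Bigl(\frac mD\Bigr)^{n/k}.
\]
\end{corollary}

\begin{proof}
Let $I$ be the ideal of $X$ and $R:=S/I^*$, so that $\dim R=|X|$. For a finite-dimensional $S$-module $N$ and a linear form $\ell$, each $\ell^aN/\ell^{a+1}N$ is a quotient of $N/\ell N$. Hence $\dim N/\ell^bN\leq b\dim N/\ell N$ for all $b\geq1$. Using Lemma \ref{lem:dilation}, and then this inequality once for each $\ell_i$, we find that for every $V$
\[
m\leq\dim R/(\ell_1^{d_1},\dots,\ell_{n-k}^{d_{n-k}})R\leq D\cdot\dim R/I_VR .
\]
So $\Spec(R)$ is $(k,m/D)$-Furstenberg. For every linear form $\ell$ we have $\ell^q-\ell\in I$, and therefore $\ell^q\in I^*$. It follows that $m/D\leq\dim R/I_VR\leq q^k$, and Theorem \ref{th:constant} applies.
\end{proof}

\begin{remark}
We do not claim that the constant of Corollary \ref{cor:hyper} is optimal for sets. For $D=1$, the constant $2^{-n}$ is obtained in \cite{DDL2} by arguments that are specific to sets of rational points. It is better than ours when $k/n$ is small, whereas ours is at least $2^{-n}$ when $k\geq n/2$, by Remark \ref{rem:size}.
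\end{remark}


\begin{thebibliography}{99}

\bibitem{BC}
B.~Bukh and T.-W.~Chao, \emph{Sharp density bounds on the finite field Kakeya problem}, Discrete Anal. (2021), Paper No.~26.

\bibitem{Ca}
G.~Caviglia, \emph{A hyperplane restriction theorem and applications to reductions of ideals}, arXiv:2104.11836 (2021).

\bibitem{DDL2}
M.~Dhar, Z.~Dvir, and B.~Lund, \emph{Simple proofs for Furstenberg sets over finite fields}, Discrete Anal. (2021), Paper No.~22.

\bibitem{DDL1}
M.~Dhar, Z.~Dvir, and B.~Lund, \emph{Furstenberg sets in finite fields: explaining and improving the Ellenberg--Erman proof}, Discrete Comput. Geom. \textbf{71} (2024), no.~2, 327--357.

\bibitem{Dv}
Z.~Dvir, \emph{On the size of Kakeya sets in finite fields}, J. Amer. Math. Soc. \textbf{22} (2009), no.~4, 1093--1097.

\bibitem{DM}
A.~Dvoretzky and Th.~Motzkin, \emph{A problem of arrangements}, Duke Math. J. \textbf{14} (1947), 305--313.

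\bibitem{EE}
J.~S.~Ellenberg and D.~Erman, \emph{Furstenberg sets and Furstenberg schemes over finite fields}, Algebra Number Theory \textbf{10} (2016), no.~7, 1415--1436.

\bibitem{Gr}
M.~Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Algebraic curves and projective geometry (Trento, 1988), Lecture Notes in Math., vol.~1389, Springer, Berlin, 1989, pp.~76--86.

\bibitem{HN}
G.~Harder and M.~S.~Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212} (1975), 215--248.

\bibitem{SS}
S.~V~Sam and A.~Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. \textbf{30} (2017), no.~1, 159--203.

\bibitem{Ta}
L.~Tak\'acs, \emph{Combinatorial methods in the theory of stochastic processes}, John Wiley \& Sons, New York, 1967.

\bibitem{Wo}
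T.~Wolff, \emph{Recent work connected with the Kakeya problem}, Prospects in mathematics (Princeton, NJ, 1996), Amer. Math. Soc., Providence, RI, 1999, pp.~129--162.

\end{thebibliography}

\end{document}
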